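\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\del}{\partial}
\newcommand{\delb}{{\bar\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ov}{\overline}
\newcommand{\kos}[1]{\langle #1\rangle}

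\begin{document}

\title{Higher operations invisible to the Fr\"olicher spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct simply connected compact complex manifolds which are not formal, although their Dolbeault algebra is formal and their Fr\"olicher spectral sequence degenerates at the first page. The failure is universal: the cochain algebra of any finite complex, multiplied by the powers of a class of even degree, occurs in such a manifold. In particular, these manifolds can carry non-trivial Massey products of any order.
\end{abstract}

\maketitle

\section{Introduction}

The $\del\delb$-lemma has three classical consequences for a compact complex manifold. Its Fr\"olicher spectral sequence degenerates at $E_1$, its de Rham algebra is formal \cite{DGMS}, and its Dolbeault algebra is formal \cite{NT}. The first and third properties say that the spectral sequence is as simple as it can be: from $E_1$ on, it has neither differentials nor higher operations. It is natural to ask whether together they imply the second, which is topological. We show that they do not, and that the higher operations which they fail to detect can be as complicated as those of any finite complex.

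The question is best phrased in the language of Cirici and Sopena-Gilboy \cite{CS} (see also \cite{HT}). They equip Dolbeault cohomology with two $A_\infty$-structures. The Dolbeault structure is transferred from $(\Aa^{*,*},\delb)$. The Hodge-de Rham structure is a model of the de Rham algebra, and differs from the first by terms which raise the Hodge filtration. The problem is to decide how much topology these terms can hold on a compact manifold.

Our main result is Theorem \ref{main}. Given a finite complex $K$ and an integer $m$, it provides a simply connected compact complex manifold $X$, Dolbeault formal and with $E_1=E_\infty$, together with a factorization up to homotopy
\[\CC\oplus\big(\Aa(K)\otimes\xi\CC[\xi]\big)\lra \Aa(X)\lra \Aa(K)\otimes H^*(Q)\]
of the map which sends $\xi$ to a class with non-zero $m$-th power. Here $Q$ is a product of even spheres. Thus an operation of $K$ with $s\leq m$ inputs reappears in $X$, multiplied by $\xi^s$. Corollary \ref{massey} deduces that non-trivial Massey products of every order occur. We do not obtain $K$ itself as a retract of $X$, and we do not know whether this is always possible.

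Each of the two hypotheses is easy to meet on its own. The Kodaira-Thurston manifold is non-formal with $E_1=E_\infty$, but nilmanifolds other than tori are never Dolbeault formal \cite{SV}. Stein manifolds are Dolbeault formal and need not be formal \cite{NT,CS}, and Example \ref{easy} gives a compact analogue with $E_1\neq E_\infty$. For the behavior of Dolbeault formality under deformations see \cite{ST}. We know of no earlier compact non-formal manifold with both properties.

The construction relies on a fact exploited in symplectic topology by Babenko and Taimanov \cite{BT} and by Rudyak and Tralle \cite{RT}: a Thom space inherits Massey products from its base, multiplied by powers of the Euler class. When the bundle is trivial the Thom space is a suspension, hence formal. We arrange for an Euler class which is zero in Dolbeault cohomology but has non-zero powers in de Rham cohomology. Sections \ref{SecTorus} and \ref{SecCrit} contain the tools, Section \ref{SecBlow} carries out this plan on a compact manifold, and Section \ref{SecToric} supplies the base from toric geometry.

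\section{Filtered models of torus bundles}\label{SecTorus}

All dg-algebras are commutative and, unless stated otherwise, defined over $\CC$. We write $H(N)$ for complex cohomology, $H^+$ for its part of positive degree, and $\Aa(N)$ for the complex de Rham algebra of a manifold or the piecewise polynomial forms of a simplicial complex. Retracts and factorizations of dg-algebras are meant in the homotopy category. Bigradings are indexed by pairs of integers with non-negative sum.

\begin{defi}[\cite{NT}]
A complex manifold $X$ is \textit{Dolbeault formal} if $(\Aa^{*,*}(X),\delb)$ and $(H_\delb^{*,*}(X),0)$ are joined by a chain of quasi-isomorphisms of bigraded dg-algebras.
\end{defi}

Given cocycles $c_1,\dots,c_k$ of degree $2$ in a dg-algebra $\Bb$, we denote their Koszul complex by
\[\Bb\kos{c_1,\dots,c_k}:=\Bb\otimes\Lambda(z_1,\dots,z_k),\qquad dz_j=c_j.\]
This construction preserves quasi-isomorphisms. An invertible linear change of the $c_j$ does not affect its isomorphism class.

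The following models are standard (see \cite{Ho,Ta}). We give the proof because we need the de Rham and Dolbeault versions side by side.

\begin{prop}\label{model}
Let $N$ be a compact K\"ahler manifold and let $c_1,\dots,c_k$ be classes in $H^2(N;\ZZ[i])$ with $c_j^{0,2}=0$. The principal torus bundle $X\to N$ with Euler classes $\mathrm{Re}\,c_j$ and $\mathrm{Im}\,c_j$ has a complex structure such that
\[(\Aa(X),d)\simeq H(N)\kos{c_j,\ov c_j}_{j}\quad\text{ and }\quad
(\Aa^{*,*}(X),\delb)\simeq H(N)\kos{c_j^{1,1},\ov{c_j^{2,0}}}_{j}.\]
The second equivalence is bigraded, the two generators attached to $c_j$ having bidegrees $(1,0)$ and $(0,1)$.
\end{prop}
\begin{proof}
Let $\gamma_j$ be the harmonic representative of $c_j$ and choose complex-valued connection forms $\theta_j$ with $d\theta_j=\gamma_j$. Declare the $\theta_j$ and the $(1,0)$-forms of $N$ to be of type $(1,0)$. Since $\gamma_j^{0,2}=0$ this structure is integrable, and the complex torus $(\CC/\ZZ[i])^k$ acts holomorphically. Its representation on $H_\delb(X)$ is holomorphic, hence trivial. By averaging, the inclusion of the invariant forms $\Aa(N)\otimes\Lambda(\theta_j,\ov\theta_j)$ in $\Aa(X)$ is a quasi-isomorphism for $\delb$ and for $d$.

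By the $\del\delb$-lemma, the bigraded algebra maps
\[\Aa(N)\longleftarrow \mathrm{Ker}(\del)\lra H_\del(N)\cong H(N)\]
are quasi-isomorphisms for $\delb$ and for $d$, with zero differential on the right. All components of $\gamma_j$ and $\ov\gamma_j$ lie in $\mathrm{Ker}(\del)$. It remains to adjoin $\theta_j$ and $\ov\theta_j$ to the three terms.
\end{proof}

\begin{lemm}\label{nilp}
Let $v$ be a cocycle of degree $2$ in a dg-algebra $\Bb$, with $v^n=0$, and let $x$ have degree $2$. Then $\big(\Bb\otimes\CC[x]/(x^n)\big)\kos{x+v}$ contains $\Bb\otimes\Lambda(w)$ as a quasi-isomorphic subalgebra, where $w$ is a cocycle of degree $2n-1$.
\end{lemm}
\begin{proof}
Put $y=x+v=dz$. Then $x^n=y\,p(y)$, where $p$ is monic of degree $n-1$ with coefficients in $\CC[v]$. Let $w=p(y)z$. The quotient by $\Bb\oplus\Bb w$ is free over $\Bb$ on the elements $y^iz$ and $y^{i+1}=d(y^iz)$ with $0\leq i\leq n-2$, so it is acyclic.
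\end{proof}

\begin{exam}\label{easy}
Let $P$ be the circle bundle of a holomorphic line bundle of class $\ell$ on a compact K\"ahler manifold $Y$. Let $h$ be the hyperplane class of $\PP^r$, with $r\geq\dim Y$. The class $c=\ell+ih$ on $Y\times\PP^r$ gives a complex structure of Calabi-Eckmann type on $P\times S^{2r+1}$. By Lemma \ref{nilp}, its Dolbeault model contains $H(Y)\otimes\Lambda(w,\ov z)$, with zero differential, as a quasi-isomorphic bigraded subalgebra. Thus it is Dolbeault formal. If $Y$ is an elliptic curve and $\ell\neq0$, then $P$ is a Heisenberg nilmanifold and $P\times S^3$ is not formal. Here $d_1\ov z\neq 0$, so the spectral sequence does not degenerate at $E_1$.
\end{exam}

To obtain degeneration we use classes with a non-zero $(2,0)$-part. Choose orthogonal primitive vectors $a,b$ of square $2$ in the K3 lattice. By the surjectivity of the period map \cite[Chapter VIII]{BHPV}, there is a K3 surface $S$ such that $\tau:=a+ib$ spans $H^{2,0}(S)$. We fix $S$ and $\tau$ from now on.

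If $c=\ell+\tau$ with $\ell$ integral of type $(1,1)$, then $\ov c-c=\ov\tau-\tau$. Hence the contribution of $c$ to the two models of Proposition \ref{model} may be written uniformly as
\begin{equation}\label{uniform}
\kos{\ell+\eps\tau,\ \ov\tau-\eps\tau},\qquad
\eps=\begin{cases}0&\text{for the Dolbeault model,}\\ 1&\text{for the de Rham model.}\end{cases}
\end{equation}
For $r\geq 1$ we set
\[\Gg_{r,\eps}:=H(\PP^r\times S)\kos{h+\eps\tau,\ \ov\tau-\eps\tau}.\]

\begin{lemm}\label{K3}
Let $\eta\in H^2(S)$ be non-zero.
\begin{enumerate}[(1)]
\item The algebra $H(S)\kos{\eta}$ has a formal quasi-isomorphic subalgebra $\Dd_S$ whose part of positive degree lies in $H^+(S)\otimes\Lambda(z)$. If $\eta$ is real, this holds with real coefficients.
\item The cohomology of $H(S)\kos{\eta}$ has dimension $44$.
\item The algebra $\Gg_{r,\eps}$ is formal. Its cohomology has dimension $88$ and vanishes in degree $1$.
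\end{enumerate}
\end{lemm}
\begin{proof}
Choose $\eta'\in H^2(S)$ with $\eta\eta'\neq0$ and let
\[\Dd_S:=H^0(S)\oplus(\eta')^\perp\oplus H^4(S)\oplus H^+(S)z.\]
This is a subalgebra, and the quotient complex, spanned by $z$ and $\eta$, is acyclic. The element $\eta'z$ and $H^4(S)$ span an acyclic ideal of $\Dd_S$. The quotient by this ideal has zero differential and dimensions $1,21,21,1$ in degrees $0,2,3,5$. This proves (1) and (2). Since $\tau^2=0$, Lemma \ref{nilp} gives $\Gg_{r,\eps}\simeq H(S)\kos{\ov\tau-\eps\tau}\otimes\Lambda(w)$ with $w$ of degree $2r+1$, and (3) follows.
\end{proof}

\section{Two formality criteria}\label{SecCrit}

In this section all dg-algebras have cohomology of finite type, with $H^0$ one-dimensional and $H^1=0$. The first criterion lets us forget the bigrading. It is an instance of the principle that purity implies formality, which goes back to Sullivan \cite{Su}.

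\begin{lemm}\label{bigraded}
Let $\Bb$ be a bigraded dg-algebra with differential of bidegree $(0,1)$. If $\Bb$ is formal as a dg-algebra, then it is formal as a bigraded dg-algebra.
\end{lemm}
\begin{proof}
Build a minimal model $\Mm\to\Bb$ using bihomogeneous generators. It is of finite type. Since $\Mm$ is formal, it has a multiplicative lower grading $\Mm=\bigoplus\Mm_j$, with $d\Mm_j\subseteq\Mm_{j-1}$ and with cohomology concentrated in $j=0$ (see \cite[Section 3]{HS}). Multiplication by $n+j$ on $\Mm^n_j$ is a derivation of degree $0$ which commutes with $d$ and acts as $n$ on $H^n$. Its component of bidegree $(0,0)$ has the same properties.

The generalized eigenspaces $\Mm(\lambda)$ of this component are bigraded subcomplexes. They satisfy $\Mm(\lambda)\Mm(\mu)\subseteq\Mm(\lambda+\mu)$, and $H^n(\Mm(\lambda))=0$ for $n\neq\lambda$. Therefore
\[\bigoplus_{\lambda\in\ZZ}\Big(\Mm(\lambda)^{<\lambda}\oplus\big(\mathrm{Ker}(d)\cap\Mm(\lambda)^\lambda\big)\Big)\]
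is a bigraded subalgebra which maps quasi-isomorphically to $\Mm$ and to $H(\Mm)$.
\end{proof}

The second criterion is a form of a theorem of Fern\'andez and Mu\~noz. A minimal algebra $\Lambda V$ is \textit{$s$-formal} if there are splittings $V^i=C^i\oplus N^i$ for $i\leq s$, with $d$ zero on $C^i$ and injective on $N^i$, such that every cocycle in the ideal of $\Lambda V^{\leq s}$ generated by the $N^i$ is exact in $\Lambda V$. Theorem 3.1 of \cite{FM} states that a closed connected orientable manifold of dimension $2n$ or $2n-1$ is formal if its real minimal model is $(n-1)$-formal.

\begin{lemm}\label{middle}
Let $\Bb\to\Kk$ be a morphism of real dg-algebras which is an isomorphism on $H^i$ for $i\leq n$. Assume that $\Bb$ is formal and that $\Kk$ is a model of a closed connected orientable manifold of dimension $2n-1$. Then $\Kk$ is formal.
\end{lemm}
\begin{proof}
The induced map of minimal models $\Lambda V\to\Lambda W$ restricts to an isomorphism $\Lambda V^{\leq n-1}\cong\Lambda W^{\leq n-1}$. By Theorem 4.1 of \cite{DGMS}, the formal algebra $\Lambda V$ is $s$-formal for every $s$. Exact elements map to exact elements, so $\Lambda W$ is $(n-1)$-formal.
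\end{proof}

\section{Torus bundles over blow-ups}\label{SecBlow}

Write $H((S^2)^m)=\CC[s_1,\dots,s_m]/(s_i^2)$ and $s=s_1+\cdots+s_m$, so that $s^m\neq0$.

\begin{theo}\label{blow}
Let $Y$ be a connected projective manifold with very ample classes $\ell_1,\dots,\ell_k$, where $k\geq 1$. Let $\Pp:=H(Y)\kos{\ell_1,\dots,\ell_k}$ and $m\geq1$. There is a simply connected compact complex manifold $X$ such that:
\begin{enumerate}[(1)]
\item the Fr\"olicher spectral sequence of $X$ degenerates at $E_1$,
\item $X$ is Dolbeault formal, and
\item the morphism $\CC\oplus(\Pp\otimes u\CC[u])\to\Pp\otimes H((S^2)^m)$ given by $u\mapsto s$ factors through $\Aa(X)$.
\end{enumerate}
\end{theo}

We first construct $X$, and then prove the three assertions in Propositions \ref{degen}, \ref{dolb} and \ref{factor}.

Let $\delta=\dim Y$. Choose $r\geq 2\delta+k+m+3$ such that each $\ell_j$ is induced by an embedding $\iota_j:Y\to\PP^r$. Consider the embedding
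\[\iota=\big(\mathrm{pt},(\iota_1,\mathrm{pt}),\dots,(\iota_k,\mathrm{pt})\big):Y\lra U:=\PP^r\times(\PP^r\times S)^k.\]
Denote by $h_0,\dots,h_k$ the hyperplane classes on $U$ and by $\tau_1,\dots,\tau_k$ the copies of $\tau$. Then $h_j$ restricts to $\ell_j$ for $j\geq1$, while $h_0$ and the copies of $H^+(S)$ restrict to zero. The codimension $q$ of $Y$ satisfies $q-\delta\geq r$.

Let $M$ be the blow-up of $U$ along $Y$, and let $e$ be the class of the exceptional divisor $E$. For $\alpha\in H(Y)$ and $i\geq1$, write $e^i\alpha\in H(M)$ for the Gysin image of the class $(e|_E)^{i-1}\alpha$ on $E$. The cohomology of a blow-up is
\begin{equation}\label{blowadd}
H(M)=H(U)\oplus\bigoplus_{i=1}^{q-1}e^iH(Y).
\end{equation}
The products are given by $\beta\cdot e^i\alpha=e^i(\beta|_Y\,\alpha)$ and $e^i\alpha\cdot e^j\alpha'=e^{i+j}\alpha\alpha'$, together with
\begin{equation}\label{blowrel}
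e^q\alpha=\pm\iota_*\alpha+\sum_{p=1}^{\delta}\pm e^{q-p}\gamma_p\alpha,
\end{equation}
where the $\gamma_p$ are the Chern classes of the normal bundle. Note that $\iota_*\alpha\in h_0^rH(U)$. Put
\[x:=h_0+e.\]

Now let $N:=M\times S\times(\PP^1\times S)^m$. Write $\tau_0$ for the copy of $\tau$ on the middle factor, and $t_i,\tau_i'$ for the hyperplane class and the copy of $\tau$ on the $i$-th factor $\PP^1\times S$. We define $X\to N$ by applying Proposition \ref{model} to the classes
\[h_j+\tau_j\quad(1\leq j\leq k),\qquad t_i+\tau'_i\quad(1\leq i\leq m),\qquad x+t_1+\cdots+t_m+\tau_0.\]
Their real and imaginary parts form part of a basis of $H^2(N;\ZZ)$, and $N$ is simply connected. Hence $X$ is simply connected.

By \eqref{uniform}, the Dolbeault model ($\eps=0$) and the de Rham model ($\eps=1$) of $X$ are
\[\Aa_\eps=(\Cc_\eps\otimes\Bb_\eps)\kos{x+v},\]
where
\begin{align*}
\Cc_\eps&:=H(M)\kos{h_j+\eps\tau_j,\ \ov\tau_j-\eps\tau_j}_{1\leq j\leq k},\\
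\Bb_\eps&:=H(S)\kos{\ov\tau_0-\eps\tau_0}\otimes\Gg_{1,\eps}^{\otimes m},\\
v&:=t_1+\cdots+t_m+\eps\tau_0\in\Bb_\eps.
\end{align*}
Each summand of $v$ has square zero, so $v^{m+2}=0$.

\begin{prop}\label{degen}
The dimension of $H(\Aa_\eps)$ does not depend on $\eps$. Hence the Fr\"olicher spectral sequence of $X$ degenerates at $E_1$.
\end{prop}
\begin{proof}
Let $H_G:=H(\Gg_{r,\eps}^{\otimes k})$, which has dimension $88^k$. Let $H_Y$ be the cohomology of $H(Y)\kos{\ell_j,0}_{1\leq j\leq k}$, which does not depend on $\eps$. Since \eqref{blowadd} is a splitting of $H(U)$-modules,
\[H(\Cc_\eps)=\bigoplus_{i=0}^r h_0^iH_G\ \oplus\ \bigoplus_{i=1}^{q-1}e^iH_Y.\]
The restriction map $H_G^+\to H_Y$ is zero. Indeed, on each factor $\Gg_{r,\eps}$ it passes through $H(\PP^r)\kos{h,0}$, whose cohomology lies in degrees $0$, $1$, $2r+1$ and $2r+2$. But $H^1(\Gg_{r,\eps})=0$, and $H_Y$ vanishes above degree $2\delta+2k<2r+1$.

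Multiplication by $x$ on $H(\Cc_\eps)$ is therefore as follows. It sends $1$ to $h_0+e$. It acts as $h_0$ on $H_G^+$ and on $h_0^iH_G$ for $i\geq1$. It sends $e^i\alpha$ to $e^{i+1}\alpha$ for $i<q-1$. Finally, by \eqref{blowrel}, it sends $e^{q-1}H_Y$ into $h_0^rH_G\oplus\bigoplus_{i\geq r}e^iH_Y$. By induction we find, for $0\leq n<r$,
\[x^nH(\Cc_\eps)=\CC x^n\oplus h_0^nH_G^+\oplus\bigoplus_{i=n+1}^rh_0^iH_G\oplus\bigoplus_{i=n+1}^{q-1}e^iH_Y.\]
Thus $x^nH(\Cc_\eps)/x^{n+1}H(\Cc_\eps)$ has dimension $\mu:=88^k+\dim H_Y$ for all $0\leq n\leq r-2$. It follows that $H(\Cc_\eps)$ is a direct sum of exactly $\mu$ shifted modules $\CC[x]/(x^n)$, each with $n\geq r-1\geq m+2$.

Since $\CC[x]$ is a graded principal ideal domain, the dg-module $\Cc_\eps$ over $\CC[x]$ is quasi-isomorphic to its cohomology. By Lemma \ref{nilp}, each of the $\mu$ summands contributes two copies of $H(\Bb_\eps)$ to $H(\Aa_\eps)$. Lemma \ref{K3} now gives
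\[\dim H(\Aa_\eps)=2\mu\cdot44\cdot88^m.\qedhere\]
\end{proof}

\begin{prop}\label{dolb}
The manifold $X$ is Dolbeault formal.
\end{prop}
\begin{proof}
For $\eps=0$ the classes $t_i$ are among the Koszul classes, so a linear change of generators removes $v$:
\[\Aa_0\cong\Cc_0\kos{x}\otimes\Bb_0.\]
The algebra $\Bb_0$ is formal by Lemma \ref{K3}, and $H^1(\Aa_0)=0$ because the Koszul classes are linearly independent. By Lemma \ref{bigraded}, it suffices to show that $\Cc_0\kos{x}=H(M)\kos{x,h_j,\ov\tau_j}_{1\leq j\leq k}$ is formal as a dg-algebra.

Let $f\in H^2(S;\ZZ)$ be non-zero with $f^2=0$. By Witt's theorem, some isometry of $H^2(S;\CC)$ sends $\ov\tau$ to $f$. Applying it to each copy of $S$ gives an automorphism of $H(U)$ which is compatible with $\iota^*$ and $\iota_*$. So it extends to an automorphism of $H(M)$ fixing $x$ and the $h_j$. Hence $\Cc_0\kos{x}$ is isomorphic to the complexification of
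\[\Kk:=H(M)\kos{x,h_j,f_j}_{1\leq j\leq k},\]
where from now on we use real coefficients. Since $M$ is formal, $\Kk$ is a model of a principal torus bundle over $M$. This bundle has dimension $2n-1$, with $n=q+\delta+k+1$.

Let $H^\infty:=H(U)\oplus\bigoplus_{i\geq1}e^iH(Y)$ be the algebra defined by the same product rules as $H(M)$, but without the relation \eqref{blowrel}. Let $\Kk^\infty:=H^\infty\kos{x,h_j,f_j}_j$. The natural map $\Kk^\infty\to\Kk$ is bijective in degrees $<2q$, and $2q-2\geq n$. By Lemma \ref{middle}, it suffices to show that $\Kk^\infty$ is formal.

Denote by $z_0,\dots,z_k$ the generators with $dz_0=x$ and $dz_j=h_j$. The elements $w_j:=h_j^rz_j$, for $0\leq j\leq k$, are cocycles. For $j=0$ this uses $h_0e=0$. With $\Dd_S$ as in Lemma \ref{K3} for $\eta=f$, we obtain a formal subalgebra
\[\Dd:=\Lambda(w_0,\dots,w_k)\otimes\Dd_S^{\otimes k}\subseteq\Kk^\infty.\]
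Let $I\subseteq\Kk^\infty$ be the differential ideal of elements with coefficients in $\bigoplus e^iH(Y)$. The map
\[\Dd\lra\Kk^\infty/I=\big(H(\PP^r)\kos{h}\big)^{\otimes(k+1)}\otimes\big(H(S)\kos{f}\big)^{\otimes k}\]
is a quasi-isomorphism, hence so is the inclusion $\Dd\oplus I\subseteq\Kk^\infty$. Moreover $\Dd^+I=0$, since the classes $h_j^r$ and the copies of $H^+(S)$ restrict to zero on $Y$.

Write $I=I_0\oplus z_0I_0$, where $I_0$ does not involve $z_0$. On $I_0$ the class $x$ acts as $e$, which is injective. So $I':=eI_0\oplus z_0I_0$ is an acyclic subcomplex. It contains $I^2$, and so it is an ideal of $\Dd\oplus I$. We conclude that
\[\Kk^\infty\simeq\Dd\oplus(I/I'),\]
where $I/I'$ is annihilated by all elements of positive degree. In this algebra we may replace $\Dd$ by its cohomology, of which it is a quasi-isomorphic extension by the proof of Lemma \ref{K3}, and the complex $I/I'$ by its cohomology. Hence $\Kk^\infty$ is formal.
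\end{proof}

\begin{prop}\label{factor}
There are morphisms of dg-algebras
\[\CC\oplus(\Pp\otimes u\CC[u])\xrightarrow{\ \varphi\ }\Aa_1\xrightarrow{\ \psi\ }\Pp\otimes H((S^2)^m)\]
whose composite is given by $u\mapsto s$.
\end{prop}
\begin{proof}
For $1\leq j\leq k$, let $z_j$ denote both the generator of $\Pp$ with $dz_j=\ell_j$ and the generator of $\Aa_1$ with $dz_j=h_j+\tau_j$. For $\alpha\in H(Y)$, a monomial $z_J$ in these generators and $i\geq1$, put
\[\varphi(\alpha z_J\otimes u^i):=(e^i\alpha)z_J.\]
This is multiplicative. It commutes with $d$ because $h_j+\tau_j$ restricts to $\ell_j$.

To define $\psi$ on $H(M)$, first restrict to
\[H(E)=H(Y)[e]\big/\big(e^q-\gamma_1e^{q-1}+\cdots\pm\gamma_\delta e^{q-\delta}\big)\]
and then send $e$ to $s$. This is well defined since $q-\delta>m$. On the middle factor $H(S)$ use the augmentation. Choose a linear form $\lambda$ on $H^2(S)$ with $\lambda(\tau)=\lambda(\ov\tau)=1$. On the $i$-th factor $H(\PP^1\times S)$, send $t_i$ to $-s_i$, each $\beta\in H^2(S)$ to $\lambda(\beta)s_i$, and all classes of higher degree to zero.

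The resulting algebra map on $H(N)$ sends $h_j+\tau_j$ to $\ell_j$ and all the other Koszul classes of $\Aa_1$ to zero. In particular $x+v\mapsto s-s=0$. We extend it by $z_j\mapsto z_j$ and by zero on the other exterior generators. Then $\psi\varphi(\alpha z_J\otimes u^i)=\alpha z_J\otimes s^i$.
\end{proof}

This completes the proof of Theorem \ref{blow}.

\section{Realization of higher operations}\label{SecToric}

It remains to show that the algebras $\Pp$ of Theorem \ref{blow} are sufficiently general. For $Y$ toric they are models of moment-angle manifolds. These are known to have arbitrary torsion in cohomology \cite{BM} and Massey products of any order \cite{Li}. We need a multiplicative universality statement.

We recall the algebraic setting from \cite[Section 3.2]{BP}. Let $\Delta$ be a simplicial complex and $\CC[\Delta]$ its face ring, with a generator $y_v$ of degree $2$ for each vertex. The Koszul complex $\CC[\Delta]\kos{y_v}_v$ maps quasi-isomorphically onto its quotient $R(\Delta)$ by the elements $y_v^2$ and $y_vz_v$. We have
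\[R(\Delta)=\bigoplus_JR_J(\Delta),\]
where $J$ runs over the sets of vertices and $R_J(\Delta)$ has as basis the monomials $y_\rho z_{J\setminus\rho}$, for $\rho\subseteq J$ a face of $\Delta$. The product $R_JR_{J'}$ lies in $R_{J\cup J'}$, and it is zero if $J$ and $J'$ meet. If $\Delta_J$ is the full subcomplex on $J$, then there is a natural isomorphism
\[H^{p+|J|+1}(R_J(\Delta))\cong\widetilde H^p(\Delta_J).\]
In particular, $R(\Delta_J)$ is a retract of $R(\Delta)$.

\begin{prop}\label{toric}
Let $K$ be a non-empty finite complex and $m\geq1$. There are an even integer $d>0$ and a projective toric manifold $Y$, with very ample classes $\ell_1,\dots,\ell_k$, such that
\[\Tt:=\CC\oplus\big(\Aa(K)\otimes H^+((S^d)^m)\big)\]
is a retract of $H(Y)\kos{\ell_1,\dots,\ell_k}$.
\end{prop}
\begin{proof}
Up to homotopy, $K$ is a simplicial complex whose vertex set $V$ has even cardinality. Let $d=|V|+4$. Let $\Pi$ be the poset of faces of $K$, including the empty face.

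Call $V\sqcup\{a,b\}$ a \textit{block}. For $\sigma\in\Pi$, let $\Delta_\sigma$ be the complex on a block which is the union of the three simplices $V\cup\{b\}$, $\sigma\cup\{a\}$ and $\{a,b\}$. It is naturally homotopy equivalent to the suspension of $\sigma\sqcup\{b\}$. On $m$ disjoint blocks, consider the union of joins
\[\Delta:=\bigcup_{\sigma\in\Pi}\Delta_\sigma*\cdots*\Delta_\sigma.\]

\textit{Step 1: a retract of $R(\Delta)$.}
Let $R'$ be the sum of the $R_J(\Delta)$ such that $J$ contains the vertex $a$ of every block that it meets. For any other $J$ the complex $\Delta_J$ is a cone. So $R'$ is a quasi-isomorphic subalgebra of $R(\Delta)$. Let $R''\subseteq R'$ be the subalgebra given by those $J$ which are unions of blocks. In $R'$, two factors meeting the same block have zero product. Hence the remaining summands of $R'$ form an ideal, and $R''$ is a retract of $R'$.

\textit{Step 2: $R''\simeq\Tt$.}
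Let $L_\sigma$ be the summand of $R(\Delta_\sigma)$ indexed by the whole block. It has zero product. Restriction makes
\[F(\sigma):=(\CC\oplus L_\sigma)^{\otimes m}\]
into a contravariant diagram of dg-algebras on $\Pi$. For a given set of vertices $\rho$, the set of all $\sigma$ with $\rho\in\Delta_\sigma*\cdots*\Delta_\sigma$ is either empty or of the form $\{\sigma\supseteq\sigma_\rho\}$. Here $\sigma_\rho$ consists of those $v\in V$ which occur in $\rho$ in some block whose vertex $a$ belongs to $\rho$. Using the monomial bases, we see that $R''=\lim F$. We also see that, as a diagram of graded vector spaces, $F$ is a direct sum of diagrams equal to $\CC$ on a set $\{\sigma\supseteq\sigma_\rho\}$ and zero elsewhere.

Let $\Gamma(F)$ be the Thom-Whitney homotopy limit. Its elements assign to each chain $\sigma_0\subset\cdots\subset\sigma_p$ in $\Pi$ a polynomial form on the $p$-simplex with values in $F(\sigma_0)$, compatibly with faces. The functor $\Gamma$ takes diagrams of dg-algebras to dg-algebras and preserves quasi-isomorphisms. If a diagram equals $\CC$ on an upward closed subset of $\Pi$ and zero elsewhere, then $\Gamma$ gives the polynomial forms on the nerve of this subset. The nerve of $\{\sigma\supseteq\sigma_\rho\}$ is a cone. Filtering by the degree in $F$, we deduce that $\lim F\to\Gamma(F)$ is a quasi-isomorphism.

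The cohomology of $L_\sigma$ is concentrated in degree $d$, where it equals $\widetilde H^0(\sigma\sqcup\{b\})$. This is canonically $\CC$ for $\sigma\neq\emptyset$, and zero for $\sigma=\emptyset$. Truncation in degree $d$ gives a natural chain of quasi-isomorphisms between $L_\sigma$ and $H(L_\sigma)$. It is multiplicative because all products are zero. So $F$ is quasi-isomorphic to the diagram with value $H((S^d)^m)$ on the non-empty faces and $\CC$ on the empty face. The nerve of $\Pi\setminus\{\emptyset\}$ is the barycentric subdivision $K'$ of $K$, and the nerve $|\Pi|$ is a cone. Therefore
\[R''\simeq\Gamma(F)\simeq\Aa(|\Pi|)\oplus\big(\Aa(K')\otimes H^+((S^d)^m)\big)\simeq\Tt.\]

\textit{Step 3: the toric manifold.}
Let $n$ be the number of vertices of $\Delta$, and identify them with $n$ rays of the fan of $\PP^n$. These rays span a cone of the fan. Perform successively the star subdivisions at the minimal non-faces of $\Delta$, each of which has at least two vertices. Each subdivision is a blow-up with smooth center. Among the cones spanned by the chosen rays, it removes exactly those containing the given non-face. We obtain a projective toric manifold $Y$ whose simplicial complex $\Sigma$ has $\Delta$ as a full subcomplex. By Steps 1 and 2, $\Tt$ is a retract of $R(\Sigma)$.

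By the Danilov-Jurkiewicz theorem \cite[Chapter 5]{BP}, $H(Y)$ is the quotient of $\CC[\Sigma]$ by a regular sequence of linear forms. Hence $R(\Sigma)\simeq H(Y)\kos{\ell_1,\dots,\ell_k}$ for any basis $\ell_1,\dots,\ell_k$ of $H^2(Y)$. Since the ample cone is open in $H^2(Y;\mathbb{R})$, we may choose a basis of very ample classes.
\end{proof}

\begin{theo}\label{main}
Let $K$ be a non-empty finite complex and $m\geq1$. There are a simply connected compact complex manifold $X$, a product $Q$ of even-dimensional spheres, and a homogeneous class $\xi_Q\in H^+(Q)$ with $\xi_Q^m\neq0$, such that:
\begin{enumerate}[(1)]
\item the Fr\"olicher spectral sequence of $X$ degenerates at $E_1$,
\item $X$ is Dolbeault formal, and
\item the morphism $\CC\oplus(\Aa(K)\otimes\xi\CC[\xi])\to\Aa(K)\otimes H(Q)$ given by $\xi\mapsto\xi_Q$ factors through $\Aa(X)$.
\end{enumerate}
\end{theo}
\begin{proof}
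Apply Theorem \ref{blow} to the data of Proposition \ref{toric}. This gives $X$ satisfying (1) and (2). The morphism in Theorem \ref{blow}(3) is natural in the dg-algebra $\Pp$, and its source and target preserve quasi-isomorphisms. Since $\Tt$ is a retract of $\Pp$, the morphism
\[\CC\oplus(\Tt\otimes u\CC[u])\lra\Tt\otimes H((S^2)^m)\]
also factors through $\Aa(X)$. Let $\omega\in H^d((S^d)^m)$ be the sum of the $m$ generators. Let $Q=(S^d)^m\times(S^2)^m$ and $\xi_Q=\omega s$. To obtain (3), precompose with $\alpha\xi^i\mapsto\alpha\omega^iu^i$ and compose with the inclusion $\Tt\subseteq\Aa(K)\otimes H((S^d)^m)$.
\end{proof}

\begin{coro}\label{massey}
For every $n\geq3$ there is a simply connected, Dolbeault formal, compact complex manifold with $E_1=E_\infty$ which has a non-trivial $n$-fold Massey product in de Rham cohomology. In particular, it is not formal.
\end{coro}
\begin{proof}
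Let $K$ be obtained from a wedge of $n$ spheres $S^3$ by attaching a $(2n+2)$-cell along an iterated Whitehead product of the $n$ inclusions. Consider the transferred $C_\infty$-operations $\nu_p$ on $H^+(K)$. For degree reasons, the only one which can be non-zero is $\nu_n$ on $H^3(K)$. Since $K$ is not rationally a wedge of spheres, there are $\alpha_i\in H^3(K)$ with $\nu_n(\alpha_1,\dots,\alpha_n)\neq0$. Let $X$ be given by Theorem \ref{main}, with $m=n$.

A defining system for $n$ classes of odd degree is a strictly upper triangular matrix $\Theta$ of size $n+1$, with homogeneous entries of odd degree, whose superdiagonal represents the classes and which satisfies the Maurer-Cartan equation outside the corner entry. The Massey product is trivial if and only if some such matrix satisfies the full equation. Both kinds of solution are carried along by $A_\infty$-morphisms, and so by morphisms in the homotopy category.

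The matrix with superdiagonal $\alpha_1,\dots,\alpha_n$ and no other entries solves the equation outside the corner in $H(K)$. So there is a defining system $\Theta$ for these classes in $\Aa(K)$. Then $(\Theta_{ij}\xi^{j-i})$ is a defining system for the classes $\alpha_i\xi$. Hence the Massey product of their images in $H(X)$ is defined.

Suppose it were trivial. Mapping to $\Aa(K)\otimes H(Q)$ and then to the $A_\infty$-algebra $H(K)\otimes H(Q)$, we would get a full solution with superdiagonal $\alpha_i\xi_Q$. Its entries have odd degree, so they lie in $H^3(K)\otimes H(Q)$, where only $\nu_n$ is non-zero. The corner entry of the equation then reads $\nu_n(\alpha_1,\dots,\alpha_n)\,\xi_Q^n=0$, a contradiction.
\end{proof}

\begin{rema}
For these manifolds, the filtered minimal $A_\infty$-model of \cite{CS} has zero differential, and its associated graded is a minimal model of the Dolbeault algebra. The latter is carried by a bigraded $A_\infty$-isomorphism to a structure without higher operations. Transporting the filtered model along this isomorphism gives a Hodge-de Rham structure with
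\[\nu_s(F^{p_1}\otimes\cdots\otimes F^{p_s})\subseteq F^{p_1+\cdots+p_s+1}\quad\text{ for all }s\geq3.\]
So all of its higher operations vanish on the associated graded, while by Corollary \ref{massey} no change of model removes them.
\end{rema}

\end{document}
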